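# The Minimal Sample Size of Response-Adaptive Multi-Treatment Experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** A main motivation for response-adaptive randomization (RAR) is to reach a given power with fewer patients. We determine how many patients it can save when testing the homogeneity of $K$ treatments. Suppose that the test must have level $\alpha$, and power $1-\beta$ whenever two means differ by at least $\Delta$. For small error probabilities, the best fixed allocation needs $2K(z_\alpha+z_\beta)^2\sigma^2/\Delta^2$ patients. We construct an adaptive design that asymptotically needs only
$$\big(2z_\alpha+\sqrt{2K}\,z_\beta\big)^2\,\sigma^2/\Delta^2 .$$
This is optimal over all designs and tests when $K$ is even, and within 3% of optimal when $K$ is odd. The result covers Gaussian responses, and binary responses with small $\Delta$. We also characterize all convex error-exponent curves that RAR can attain. For $K\ge3$, it follows that a single adaptive design dominates balanced allocation in error exponent at all alternatives and levels. In contrast, every design converging to the classical power-optimal target is worse than balanced allocation, at every alternative, for small type I exponents.

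## 1 Introduction

Whether response-adaptive randomization (RAR) makes a clinical trial more powerful has long been disputed (Robertson et al., 2023). The usual approach has two steps. One first computes the allocation that would be best if the parameters were known. For the homogeneity test this is the target of Tymofyeyev et al. (2007), which uses only the best and the worst arm. One then converges to that target with as little variability as possible (Hu and Rosenberger, 2003; Hu et al., 2009).

Yagouti et al. (2026) carry out the second step for any number of arms, and treat sparse targets by forced exploration. Yet in their simulations, targeting the optimal allocation gives less power than uniform sampling. This leaves the original question open: how few patients does an adaptive trial need, and how should they be allocated?

Several related questions have been answered. Maximin fixed allocations for the analysis of variance are studied by Singh and Davidov (2020), and random sample sizes have been studied since Chernoff (1959). With a fixed sample size, adaptivity does not improve the error exponents between two simple hypotheses (Hayashi, 2009). For several or composite hypotheses, there are bounds (Nitinawarat et al., 2013) and results in which only one error decays exponentially (Kartik et al., 2019; Bergh et al., 2023). Imbens et al. (2026) give valid adaptive tests against known thresholds.

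More is known about selecting the best arm. Komiyama et al. (2022) bound the error exponent through an allocation that depends on the final empirical means. Imbens et al. (2025) show that balanced allocation is inadmissible for $K\geq3$. Li and Wan (2026) show that tracking an optimal allocation can destroy exponential decay, while mixing it with balanced allocation can help. To our knowledge, the sharp sample size of an adaptive homogeneity test was not known.

**Contributions** Our main result, Theorem 4.1, is the sample size formula of the abstract. Adaptivity removes the number of arms from the term in $z_\alpha$ and leaves the term in $z_\beta$ unchanged. For Gaussian arms and even $K$, the formula is also an exact finite-sample lower bound.

The formula is attained by a *Hedged Targeting Strategy* (HTS), which does not depend on $\alpha$ or $\beta$. The same strategy handles arbitrary targets, including sparse and discontinuous ones, and yields a characterization of the attainable convex error exponents (Theorem 5.1). We deduce that balanced allocation is dominated (Theorem 5.2), and that convergence to the Tymofyeyev target is itself harmful (Proposition 5.3).

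HTS combines known ideas: approachability (Blackwell, 1956) implemented by exponential weights (Cesa-Bianchi and Lugosi, 2006), and defensive forecasting (Vovk et al., 2005). Degenne et al. (2019) used online learning over alternatives in the fixed-confidence setting. The sharp constant comes from a new inequality, Lemma 4.4.

**Outline** Section 2 sets up the problem and Section 3 defines HTS. Section 4 gives the minimal sample size, and Section 5 treats general targets. Proofs omitted from the text are in the appendices.

## 2 Model, Notation, and Assumptions

A trial has $K\ge2$ arms and a fixed number $n$ of patients. A *design* assigns patient $m$ to an arm $J_m\in[K]$, using the past data and possibly auxiliary randomization. The response $\xi_m$ is then drawn from the distribution of that arm. We write $\Theta=(\theta_1,\dots,\theta_K)$ for the means and $N_n=(N_{n,1},\dots,N_{n,K})$ for the group sizes.

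**Response distributions** In the *Gaussian model* the responses are $\mathcal N(\theta_k,\sigma^2)$ with $\sigma$ known. In the *Bernoulli model* they are binary, and we set $\sigma=1/2$. Both models satisfy the following condition, which is all that our upper bound on the sample size requires.

**Condition A** A response $\xi$ from arm $k$ satisfies $\mathbb E e^{s(\xi-\theta_k)}\le e^{\sigma^2s^2/2}$ for all $s\in\mathbb R$.

**Minimal sample size** Let $\operatorname{rg}(\Theta)=\max_k\theta_k-\min_k\theta_k$. In either model, $n^\star(\alpha,\beta,\Delta)$ is the least $n$ for which some design and some test satisfy
$$\mathbb P_\Theta(\text{reject})\le\alpha\ \text{ if }\operatorname{rg}(\Theta)=0,\qquad \mathbb P_\Theta(\text{accept})\le\beta\ \text{ if }\operatorname{rg}(\Theta)\ge\Delta. \tag{1}$$
The common mean under the null hypothesis is unknown.

**Notation** $\Phi$ is the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$. The response with mean $u$ has density $f_u$ and natural parameter $\zeta(u)$, and $\mathrm{KL}(y,u)$ is the Kullback–Leibler divergence $\mathbb E_y\log(f_y/f_u)$. The vector of ones is $\mathbf 1$, the basis vectors are $e_k$, and $\Sigma_K$ is the probability simplex.

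## 3 Hedged Targeting Strategy (HTS)

A targeting rule evaluates its target at the current estimate, and so trusts early data that may be misleading. HTS instead records the evidence against every candidate parameter, and samples where that evidence is behind schedule.

**Sequential evidence** Let $I$ be a compact interval. A *score* is a pair of continuous functions $b,d$ on $I^2$ such that $d\ge0$ and $b(y,u)$ has the sign of $y-u$. Given forecasts $\hat y_t\in I$, each made before $\xi_t$ is seen, the evidence against $\Theta'\in I^K$ is
$$S_m(\Theta')=\sum_{t=1}^m\Big[b(\hat y_t,\theta'_{J_t})(\xi_t-\hat y_t)+d(\hat y_t,\theta'_{J_t})\Big].$$

**Example 3.1** (Likelihood score). Take $b(y,u)=\zeta(y)-\zeta(u)$ and $d=\mathrm{KL}$. The summand is then the log-likelihood ratio $\log(f_y(\xi)/f_u(\xi))$.

**Example 3.2** (Clipped score). For $\sigma=1$ and $\delta>0$, let $b(y,u)$ be the projection of $y-u$ on $[-\delta,\delta]$, and let $d=b^2/2$.

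**Lemma 3.1.** *Let $\Theta,\Theta'\in I^K$ with $\|\Theta-\Theta'\|_\infty\le h$. Under any design and any forecasts,*
$$\mathbb P_\Theta\big(S_m(\Theta')\ge s+mLh\big)\le e^{-s}\quad\text{for all } s.$$
*For the likelihood score, $L$ depends only on $I$ and the model. For the clipped score under Condition A, $L=\delta$.*

*Proof.* Condition on the past and on $J_t$. Write $y=\hat y_t$, $u=\theta_{J_t}$ and $u'=\theta'_{J_t}$.

For the likelihood score, $\mathbb E_u[f_y/f_{u'}]$ equals $e^{(y-u')(u-u')/\sigma^2}$ in the Gaussian model, and is at most $\max_\xi f_u(\xi)/f_{u'}(\xi)$ in the Bernoulli model. Both are at most $e^{Lh}$.

For the clipped score, $b=b(y,u')$ satisfies $b\cdot(y-u')\ge b^2$. The summand is therefore at most $b\cdot(\xi_t-u)-b^2/2+\delta h$.

In both cases $\exp(S_m(\Theta')-mLh)$ is a supermartingale, and Markov's inequality applies. ∎

Let $\mathcal T$ be a finite set of triples $\tau=(\gamma,\Lambda,\Theta')\in[0,1]\times I^K\times I^K$. Here $\Lambda$ is a null parameter, $\Theta'$ is an alternative, and $\gamma$ weighs the two errors. Each triple has a required rate $c(\tau)\ge0$, and its *surplus* is
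$$G_m(\tau)=(1-\gamma)S_m(\Lambda)+\gamma S_m(\Theta')-m\,c(\tau).$$
For a probability $\mu$ on $\mathcal T$ and $y\in I^K$, let
$$H_k(\mu,y)=\mathbb E_\mu\big[(1-\gamma)d(y_k,\lambda_k)+\gamma d(y_k,\theta'_k)-c(\tau)\big].$$
The rates are *feasible* if $\max_kH_k(\mu,y)\ge0$ for all $\mu$ and $y$.

**Definition 3.1.** Given feasible rates and $\eta>0$, HTS treats patient $m$ as follows.

1. Set $\mu_m(\tau)\propto\exp(-\eta G_{m-1}(\tau))$.
2. For each arm $k$, let $y_{m,k}$ be the smallest solution in $I$ of $\mathbb E_{\mu_m}[(1-\gamma)b(y,\lambda_k)+\gamma b(y,\theta'_k)]=0$.
3. Draw $J_m$ uniformly among the arms with $H_k(\mu_m,y_m)\ge0$, and forecast $\hat y_m=y_{m,J_m}$.

The solution in step 2 exists by the intermediate value theorem.

**Lemma 3.2.** *Suppose $|b|\le\bar b$ and $d,c\le\bar d$. For every sequence of responses, HTS satisfies*
$$\min_{\tau\in\mathcal T}G_m(\tau)\ge-R_m,\qquad R_m:=\frac{\log|\mathcal T|}{\eta}+\frac\eta2\sum_{t=1}^m\big(\bar b|\xi_t-\hat y_t|+\bar d\big)^2 .$$

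*Proof.* Let $g_t=G_t-G_{t-1}$ and $r_t=\bar b|\xi_t-\hat y_t|+\bar d$, so that $|g_t|\le r_t$. Step 2 cancels the dependence of $\mathbb E_{\mu_t}g_t$ on $\xi_t$. Hence $\mathbb E_{\mu_t}g_t=H_{J_t}(\mu_t,y_t)\ge0$. By Hoeffding's lemma, $\mathbb E_{\mu_t}e^{-\eta g_t}\le e^{\eta^2r_t^2/2}$. Multiplying over $t$ gives
$$\sum_\tau e^{-\eta G_m(\tau)}\le|\mathcal T|\exp\Big(\frac{\eta^2}2\sum_{t\le m}r_t^2\Big).\qquad∎$$

The bound holds on every trajectory, including the rare ones that determine the error probabilities.

## 4 The Minimal Sample Size

### 4.1 Main Results

Let $\kappa_K=\sqrt{\lfloor K/2\rfloor}+\sqrt{\lceil K/2\rceil}$, and define
$$Z=2z_\alpha+\sqrt{2K}\,z_\beta,\qquad Z^-=\max\big\{2z_\alpha+\kappa_Kz_\beta,\ \sqrt{2K}\,z_\beta\big\}.$$
For $\alpha,\beta<1/2$ and even $K$, we have $Z^-=Z$.

**Theorem 4.1** (Minimal sample size).

(i) *For every $\Delta_0>0$ there is a constant $C=C(K,\Delta_0)$ with the following property. Let $\alpha,\beta\le1/4$, $0<\Delta\le\Delta_0\sigma$ and*
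$$n\ge\frac{\sigma^2}{\Delta^2}\big(Z+CZ^{3/4}\big)^2 .$$
*Then HTS with a burn-in, together with an explicit test, satisfies (1) for all arms obeying Condition A. The design depends only on $n,K,\Delta,\sigma$.*

(ii) *In the Gaussian model with $K$ even, for all $\alpha,\beta<1/2$ and $\Delta>0$,*
$$n^\star\ge\sigma^2Z^2/\Delta^2 .$$

(iii) *For every $K$ and all $\alpha,\beta\le1/4$,*
$$\omega\sqrt{n^\star}\,\Delta/\sigma\ge Z^--10-5\sqrt{2K},$$
*where $\omega=1$ in the Gaussian model, and $\omega=(1-4\Delta^2)^{-1}$ in the Bernoulli model with $\Delta<1/2$.*

**Corollary 4.2.** *Fix $K$. Let $\alpha,\beta\le1/4$ with $\min(\alpha,\beta)\to0$, at any relative speed. Let $\Delta/\sigma$ stay bounded in the Gaussian model, and let $\Delta\to0$ in the Bernoulli model. If $K$ is even, then*
$$n^\star\sim\frac{\sigma^2}{\Delta^2}\big(2z_\alpha+\sqrt{2K}\,z_\beta\big)^2. \tag{2}$$
*If $K$ is odd, the ratio of the right side of (2) to $n^\star$ is asymptotically between $1$ and $2K/(K+\sqrt{K^2-1})<1.03$. It tends to $1$ if $z_\beta/z_\alpha$ tends to $0$ or to $\infty$.*

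The corollary follows from (i) and (iii), since $Z\to\infty$ and $(Z/Z^-)^2\le2K/\kappa_K^2$.

**Remark 4.3** (The gain over fixed allocation). In any fixed allocation, some two arms $i,j$ receive at most $2n/K$ patients in total. In the Gaussian model, the Neyman–Pearson lemma for $0$ against $\frac\Delta2(e_i-e_j)$ then gives
$$n\ge2K(z_\alpha+z_\beta)^2\sigma^2/\Delta^2 .$$
Balanced allocation with Bonferroni-corrected pairwise tests attains this asymptotically. The limiting ratio of $n^\star$ to this sample size is as follows.

| Regime | $K=2$ | $K=3$ | $K=4$ | $K=6$ | $K=8$ |
|---|---|---|---|---|---|
| $z_\alpha\ll z_\beta$ | 1 | 1 | 1 | 1 | 1 |
| $z_\alpha=z_\beta$ | 1 | 0.81–0.83 | 0.73 | 0.62 | 0.56 |
| $z_\alpha=2z_\beta$ | 1 | 0.76–0.78 | 0.65 | 0.52 | 0.44 |
| $z_\alpha\gg z_\beta$ | 1 | 0.67 | 0.50 | 0.33 | 0.25 |

### 4.2 Proof Sketch

To reject homogeneity it is enough to exhibit two arms that differ. To accept it, every arm must be cleared. Suppose that the data form two equal groups of arms at distance $r$. Rejecting then takes about $4\sigma^2z_\alpha^2/r^2$ patients, and accepting takes about $2K\sigma^2z_\beta^2/(\Delta-r)^2$. Equating the two gives (2). Appendix A turns this argument into the lower bounds.

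For the upper bound, we must show that no other behavior of the data is harder. Lemma 3.2 reduces this to the feasibility of the rates
$$c_\delta(\gamma)=\frac12\min_{0\le r\le\delta}\Big\{\frac{(1-\gamma)r^2}{4}+\frac{\gamma(\delta-r)^2}{2K}\Big\}=\frac{\delta^2\gamma(1-\gamma)}{8\gamma+4K(1-\gamma)} .$$

**Lemma 4.4.** *Use the clipped score. If every triple in $\mathcal T$ has the form $(\gamma,\lambda\mathbf 1,\Theta')$ with $\operatorname{rg}(\Theta')\ge\delta$, then the rates $c_\delta(\gamma)$ are feasible.*

*Proof.* Fix $\mu$ and $y$. The function $\varrho(y,u)=|b(y,u)|=\min(|y-u|,\delta)$ is a metric. Let
$$q=\mathbb E_\mu\gamma,\quad V=2\,\mathbb E_\mu c_\delta(\gamma),\quad A_k=\mathbb E_\mu\big[(1-\gamma)\varrho(y_k,\lambda)^2\big],\quad B_k=\mathbb E_\mu\big[\gamma\varrho(y_k,\theta'_k)^2\big].$$
Then $2H_k=A_k+B_k-V$. Suppose that every $H_k$ is negative. Then $w_k:=V-A_k>B_k\ge0$, so
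$$\sum_kB_k/w_k<K. \tag{3}$$

Take any $i\neq j$ and put $r=\varrho(y_i,y_j)\in[0,\delta]$. The triangle inequality gives $A_i+A_j\ge(1-q)r^2/2$. The definition of $c_\delta$ gives $V\le(1-q)r^2/4+q(\delta-r)^2/(2K)$. Therefore
$$0<w_i+w_j\le q(\delta-r)^2/K. \tag{4}$$
In particular $q>0$.

Now take any triple, and choose $i,j$ with $\theta'_i-\theta'_j\ge\delta$. The triangle inequality gives $\varrho(y_i,\theta'_i)+\varrho(y_j,\theta'_j)\ge\delta-r$. By Cauchy–Schwarz and (4),
$$\sum_k\frac{\varrho(y_k,\theta'_k)^2}{w_k}\ge\frac{(\delta-r)^2}{w_i+w_j}\ge\frac Kq .$$
Multiplying by $\gamma$ and integrating against $\mu$ yields $\sum_kB_k/w_k\ge K$, which contradicts (3). ∎

It remains to locate the means with a short burn-in and to discretize the triples. This is done in Appendix A.1.

## 5 HTS with General Targets

We now study the power at each individual alternative. In this section the model is Gaussian or Bernoulli and $\Theta\in I^K$. The interval $I$ is compact and nondegenerate, and lies in $(0,1)$ in the Bernoulli case.

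### 5.1 Attainable Error Exponents

Let the null hypothesis be any nonempty compact set $\mathcal H_0\subset I^K$. A *procedure* consists, for each $n$, of a design and a p-value $P_n$ that is valid under $\mathcal H_0$. Its type II error exponent at level $e^{-na}$ is
$$B(\Theta,a)=\liminf_{n\to\infty}-\frac1n\log\mathbb P_\Theta(P_n>e^{-na}),\qquad a>0 .$$
Write $D_w(x,\Theta)=\sum_kw_k\mathrm{KL}(x_k,\theta_k)$. A *target* is any map $\rho:I^K\to\Sigma_K$, with no regularity assumed. Its *ideal exponent* is
$$E_\rho(\Theta,a)=\inf\Big\{D_{\rho(x)}(x,\Theta):\ x\in I^K,\ \min_{\Lambda\in\mathcal H_0}D_{\rho(x)}(x,\Lambda)<a\Big\}.$$
Informally, this is the exponent of a trial that could foresee its final empirical means $x$ and use the allocation $\rho(x)$ from the start.

**Theorem 5.1** (Attainable exponents).

(i) *For every procedure there is a target $\rho$ with $B\le E_\rho$ everywhere. At each $x$ for which $N_n/n$ converges to a constant in $\mathbb P_x$-probability, $\rho(x)$ can be taken to be that constant.*

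(ii) *For every target $\rho$ there is an HTS procedure such that, for all $\Theta$, the function $B(\Theta,\cdot)$ is at least the greatest convex minorant of $E_\rho(\Theta,\cdot)$.*

*Hence, for any family of convex functions $(F_\Theta)_{\Theta\in I^K}$ on $(0,\infty)$, some procedure has $B(\Theta,\cdot)\ge F_\Theta$ for all $\Theta$ if and only if some target has $E_\rho(\Theta,\cdot)\ge F_\Theta$ for all $\Theta$.*

Part (i) is a testing analogue of the bound of Komiyama et al. (2022). Part (ii) shows that, for convex requirements, foresight is of no help.

### 5.2 Balanced and Sparse Targets

We return to $\mathcal H_0=\{\lambda\mathbf 1:\lambda\in I\}$. Let $E_{\rm bal}$ be the ideal exponent of the constant target $\mathbf 1/K$. By Theorem 5.1(i), it bounds the exponent of every test under every asymptotically balanced design. By Cramér's theorem, the likelihood ratio test with equal group sizes attains it (compare Hoeffding, 1965).

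**Theorem 5.2** (Balanced allocation is dominated). *Let $K\ge3$. There is a procedure with $B(\Theta,a)\ge E_{\rm bal}(\Theta,a)$ for all $\Theta\in I^K$ and $a>0$. The inequality is strict whenever the means are distinct and $E_{\rm bal}(\Theta,a)>0$.*

At a vector with distinct coordinates, the Tymofyeyev target $\rho^T$ splits the patients between the two extreme arms, in proportion to their standard deviations.

**Proposition 5.3** (The cost of the sparse target). *Let $K\ge3$. Suppose that $N_n/n\to\rho^T(x)$ in $\mathbb P_x$-probability for every $x\in I^K$ with distinct coordinates. Then, whatever the test and for every $\Theta\notin\mathcal H_0$,*
$$\sup_{a>0}B(\Theta,a)<\lim_{a\downarrow0}E_{\rm bal}(\Theta,a).$$
*If two arms have the same mean, then $B(\Theta,a)=0$ for all $a>0$.*

The hypothesis is the convergence given by Theorem 5.2 of Yagouti et al. (2026) for designs with forced exploration. The loss of power in their Figure 4 therefore has an asymptotic counterpart, which no change of test or of targeting mechanism can remove.

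## 6 Conclusion

RAR reduces the coefficient of $z_\alpha$ in the sample size of the homogeneity test from $\sqrt{2K}$ to $2$, and it cannot reduce the coefficient of $z_\beta$. One design achieves this for all ratios of the two errors.

Two limitations remain. For odd $K$ and comparable $z_\alpha,z_\beta$, we determine the constant only to within 3%. Also, the remainder in Theorem 4.1(i) is not optimized, so the ratios in Remark 4.3 are limits and not guarantees at conventional error levels.

## A Supporting Proofs for the Minimal Sample Size

### A.1 Proof of Theorem 4.1(i)

Rescale so that $\sigma=1$, and put $z=\sqrt n\,\Delta$. All implied constants depend only on $K$ and $\Delta_0$. Since $Z\ge1$, taking $C$ large lets us assume that $z$ exceeds any such constant.

We have $z_\alpha,z_\beta\le z/2$. The bound $\Phi(-u)\ge\Phi'(u)/(1+u)$ for $u\geq0$ gives $\log(2/\alpha)\le z_\alpha^2/2+z_\alpha+2$, and likewise for $\beta$. Thus, for large $z$,
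$$(2K+1)e^{-z^2/2}\le\min(\alpha,\beta)/2. \tag{5}$$

**Step 1. The design and the test.** Give each arm $m_0=\lceil z^{4/3}/\Delta^2\rceil$ patients, and let $\hat\Theta$ be the vector of sample means. Put $W=z^{1/3}\Delta$. By Condition A, the event $\mathcal E=\{\|\hat\Theta-\Theta\|_\infty\le W\}$ has probability at least $1-2Ke^{-z^2/2}$.

If $\operatorname{rg}(\hat\Theta)>2W$, reject, and assign the remaining patients arbitrarily. Otherwise set $I=[\hat\theta_1-3W,\hat\theta_1+3W]$. In that case $\Theta\in I^K$ on $\mathcal E$.

Let $h=\Delta/z$ and $\delta=\Delta-2h$. Let $\Gamma\subset I$ be a grid of $O(z^{4/3})$ points such that every point of $I$ is within $h$ of $\Gamma$. Let $\mathcal T$ consist of all $(\gamma,\lambda\mathbf 1,\Theta')$ with
$$\gamma\in\{0,1/\lceil z\rceil,\dots,1\},\qquad\lambda\in\Gamma,\qquad\Theta'\in\Gamma^K,\quad\operatorname{rg}(\Theta')\ge\delta .$$
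Run HTS on the remaining $n'=n-Km_0$ patients, with the clipped score, the rates $c_\delta(\gamma)$ and $\eta=z^{-4/3}$. The rates are feasible by Lemma 4.4. Reject if
$$\min_{\lambda\in\Gamma}S_{n'}(\lambda\mathbf 1)\ge s_0:=\log(2/\alpha)+z .$$
Below, Lemma 3.1 is applied conditionally on the burn-in, using $n'\delta h\le z$.

**Step 2. Level.** Under the null hypothesis there is no early rejection on $\mathcal E$. Apply Lemma 3.1 to the grid point nearest the common mean. The rejection probability is at most $\mathbb P(\mathcal E^c)+\alpha/2$, which is at most $\alpha$ by (5).

**Step 3. Power.** Let $\operatorname{rg}(\Theta)\ge\Delta$. Suppose that $\mathcal E$ holds and that there is no early rejection. The nearest grid vector $\Theta'$ then satisfies $\operatorname{rg}(\Theta')\ge\delta$. Put $\varepsilon_t=\xi_t-\theta_{J_t}$. By Lemmas 3.1 and C.1, outside an event of probability $\beta/2+e^{-z^2/2}$,
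$$S_{n'}(\Theta')<s_1:=\log(2/\beta)+z,\qquad\sum_t\varepsilon_t^2\le2n+2z^2. \tag{6}$$
By (5), it suffices to show that (6) forces rejection.

We have $|\xi_t-\hat y_t|\le|\varepsilon_t|+6W$, so
$$\sum_t\big(\delta|\xi_t-\hat y_t|+\delta^2/2\big)^2\le3\Delta^2\big(2n+2z^2+36nW^2+n\Delta^2\big)=O(z^{8/3}).$$
Since $\log|\mathcal T|=O(\log z)$, this gives $R_{n'}=O(z^{4/3}\log z)$. If the test accepts, Lemma 3.2 yields, for every $\gamma$ in the grid,
$$n'\delta^2c_1(\gamma)\le(1-\gamma)s_0+\gamma s_1+R_{n'} .$$
Here $n'\delta^2=z^2-O(z^{4/3})$, the function $c_1$ is Lipschitz, and $s_0,s_1=O(z^2)$. Passing from the grid to an arbitrary $\gamma$ therefore costs $O(z)$. So there is a positive $T=O(z^{3/2})$ such that, with $u=\sqrt{z_\alpha^2+T}$ and $v=\sqrt{z_\beta^2+T}$,
$$z^2\le\big((1-\gamma)u^2+\gamma v^2\big)\Big(\frac4{1-\gamma}+\frac{2K}\gamma\Big)\qquad\text{for all }\gamma\in(0,1).$$
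The minimum of the right side is $(2u+\sqrt{2K}v)^2$. Hence $z\le Z+C_1z^{3/4}$ for some constant $C_1$. For large $z$ this implies $z\le2Z$, and then $z\le Z+2C_1Z^{3/4}$. This contradicts the assumption on $n$ once $C>2C_1$. ∎

### A.2 Proof of Theorem 4.1(ii)

Let $\sigma=1$ and $K=2p$, and suppose that (1) holds. Split the arms into $p$ pairs, and give the two arms of each pair the signs $s_k=+1$ and $s_k=-1$. For $\delta\ge0$ and $i\in[p]$, define $\Theta^i$ by $s_k\theta^i_k=\Delta/2$ on pair $i$ and $s_k\theta^i_k=\Delta/2-\delta$ elsewhere. Then $\operatorname{rg}(\Theta^i)\ge\Delta$.

For uniformly random $i$, the variable $s_k\theta_k^i$ has the same mean and variance for every arm $k$, namely
$$h=\frac\Delta2-\frac{p-1}p\,\delta,\qquad v^2=\frac{p-1}{p^2}\,\delta^2 .$$
Let $Y=\sum_{m\le n}s_{J_m}\xi_m$. Under $\mathbb P_0$ it has law $\mathcal N(0,n)$, whatever the design. By the inequality of arithmetic and geometric means,
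$$\frac1p\sum_i\frac{d\mathbb P_{\Theta^i}}{d\mathbb P_0}\ge e^{-nv^2/2}\,e^{hY-nh^2/2}.$$
Integrate over the acceptance event, whose $\mathbb P_0$-probability is at least $1-\alpha$. When $h>0$, the Neyman–Pearson lemma gives
$$\beta\ge e^{-nv^2/2}\,\Phi(z_\alpha-\sqrt n\,h).$$

Put $t=\sqrt n\Delta/2-z_\alpha$. Taking $\delta=0$ shows that $t>0$, because $\beta<1/2$. Now take $\delta=t/\sqrt n$, so that $\sqrt n\,h=z_\alpha+t/p>0$. We obtain
$$\beta\ge\exp\Big(\frac{t^2}{2p^2}-\frac{t^2}{2p}\Big)\Phi(-t/p)\ge\Phi(-t/\sqrt p),$$
since $u\mapsto e^{u^2/2}\Phi(-u)$ is decreasing. Hence $t\ge\sqrt p\,z_\beta$, which is $\sqrt n\Delta\ge Z$. ∎

### A.3 Proof of Theorem 4.1(iii)

Let $\lambda=0$ in the Gaussian model and $\lambda=1/2$ in the Bernoulli model. Put $p=\lfloor K/2\rfloor$ and $q=\lceil K/2\rceil$. For $r\in[0,\Delta]$, let $x$ have $p$ low arms at $\lambda-r/2$ and $q$ high arms at $\lambda+r/2$.

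Obtain $\Theta^{ij}$ from $x$ by lowering a low arm $i$ by $(\Delta-r)\sqrt p/\kappa_K$ and raising a high arm $j$ by $(\Delta-r)\sqrt q/\kappa_K$. Then $\operatorname{rg}(\Theta^{ij})=\Delta$. For every $k$, the average of $(\theta^{ij}_k-x_k)^2$ over $(i,j)$ is $(\Delta-r)^2/\kappa_K^2$.

Suppose that (1) holds and that $\omega\sqrt n\Delta/\sigma\le2(z_\alpha-5)^++\kappa_K(z_\beta-5)^+$. Then we can choose $r$ with
$$\frac{\omega\sqrt n\,r}{2\sigma}\le(z_\alpha-5)^+,\qquad\frac{\omega\sqrt n(\Delta-r)}{\kappa_K\sigma}\le(z_\beta-5)^+ .$$
Lemma C.2 applied to $\{\lambda\mathbf 1\}$ gives $\mathbb P_x(\text{reject})<1/2$. Applied to $\{\Theta^{ij}\}$, it gives $\mathbb P_x(\text{accept})<1/2$. This is a contradiction.

For the second term of $Z^-$, take $x=\lambda\mathbf 1$ and the alternatives $x+\frac\Delta2(e_i-e_j)$ with $i\ne j$. The average squared displacement of each arm is $\Delta^2/(2K)$. Since $\mathbb P_x(\text{accept})\ge3/4$, Lemma C.2 forces $\omega\sqrt n\Delta/\sigma>\sqrt{2K}(z_\beta-5)^+$. ∎

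## B Supporting Proofs for General Targets

### B.1 Proof of Theorem 5.1

(i) Fix $x$. Choose a subsequence along which $N_n/n$ converges in law under $\mathbb P_x$, and let $\rho(x)=w$ be a point in the support of the limit.

Let $\Theta\in I^K$, $a>0$ and $\Lambda\in\mathcal H_0$ satisfy $D_w(x,\Lambda)<a$, and take $0<\epsilon<a-D_w(x,\Lambda)$. Under $\mathbb P_x$, the variable $\log(d\mathbb P_x/d\mathbb P_\Theta)-nD_{N_n/n}(x,\Theta)$ is a martingale with variance $O(n)$. The same holds for $\Lambda$. So, along the subsequence, the event
$$\mathcal E_n=\Big\{\log\frac{d\mathbb P_x}{d\mathbb P_\Lambda}\le n\big(D_w(x,\Lambda)+\epsilon\big),\ \ \log\frac{d\mathbb P_x}{d\mathbb P_\Theta}\le n\big(D_w(x,\Theta)+\epsilon\big)\Big\}$$
eventually has $\mathbb P_x$-probability at least some $c>0$. Validity of $P_n$ gives
$$\mathbb P_x(\mathcal E_n,\,P_n\le e^{-na})\le e^{n(D_w(x,\Lambda)+\epsilon-a)}\to0 .$$
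Hence $\mathbb P_\Theta(P_n>e^{-na})\ge\frac c2e^{-n(D_w(x,\Theta)+\epsilon)}$ for infinitely many $n$. Letting $\epsilon\to0$ gives $B(\Theta,a)\le D_w(x,\Theta)$. Taking the infimum over the admissible $x$ proves (i).

(ii) Define
$$c_\rho(\gamma,\Theta)=\inf_{x\in I^K,\ \Lambda\in\mathcal H_0}\big\{(1-\gamma)D_{\rho(x)}(x,\Lambda)+\gamma D_{\rho(x)}(x,\Theta)\big\}.$$
This function is bounded. It is also Lipschitz, being an infimum of uniformly Lipschitz functions.

Since $E_\rho$ is bounded, its affine minorants have the form $a\mapsto t-sa$ with $s\ge0$. Such a function is a minorant exactly when $t\le c_\rho(\gamma,\Theta)/\gamma$, where $\gamma=1/(1+s)$. The greatest convex minorant of $E_\rho(\Theta,\cdot)$ is therefore
$$a\mapsto\sup_{0<\gamma\le1}\frac{c_\rho(\gamma,\Theta)-(1-\gamma)a}{\gamma}. \tag{7}$$

Let $\mathcal T$ be a product of $1/n$-nets of $[0,1]$, $\mathcal H_0$ and $I^K$, with $\log|\mathcal T|=O(\log n)$. Use the likelihood score, the rates $c_\rho(\gamma,\Theta')$ and $\eta=n^{-1/2}$. The definition of $c_\rho$ gives $\sum_k\rho_k(y)H_k(\mu,y)\ge0$ for all $\mu$ and $y$, so the rates are feasible. Set
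$$P_n=\min\big\{1,\ \exp\big(L-\min_\Lambda S_n(\Lambda)\big)\big\},$$
where $\Lambda$ runs over the net of $\mathcal H_0$. This p-value is valid by Lemma 3.1.

We have $R_n=O(\sqrt n\log n+n^{-1/2}\sum_t\varepsilon_t^2)$. By Lemma C.1, $\mathbb P_\Theta(R_n>n^{3/4})$ decays faster than any exponential. Fix $\gamma\in(0,1]$ and $\Theta$, and let $\gamma_n$ and $\Theta_n$ be the nearest net points. On the event $\{P_n>e^{-na},\,R_n\le n^{3/4}\}$, Lemma 3.2 gives
$$\gamma_nS_n(\Theta_n)\ge nc_\rho(\gamma_n,\Theta_n)-(1-\gamma_n)(na+L)-n^{3/4}.$$
Lemma 3.1 then shows that $B(\Theta,a)\ge(c_\rho(\gamma,\Theta)-(1-\gamma)a)/\gamma$. Thus $B$ is at least (7). ∎

### B.2 Proof of Theorem 5.2

Write $c_{\rm bal}$ for $c_\rho$ when $\rho\equiv\mathbf 1/K$. We build a target with $c_\rho\ge c_{\rm bal}$, by moving a little mass from an arm to a more extreme arm on the same side of the average.

**Step 1. A decomposition.** Let $M_\gamma(\lambda,u)\in I$ be the mean whose natural parameter is $(1-\gamma)\zeta(\lambda)+\gamma\zeta(u)$. With $\psi$ the log-partition function,
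$$(1-\gamma)\mathrm{KL}(x,\lambda)+\gamma\mathrm{KL}(x,u)=\mathrm{KL}\big(x,M_\gamma(\lambda,u)\big)+\gamma(1-\gamma)Q_\gamma(\lambda,u), \tag{8}$$
where
$$Q_\gamma(\lambda,u)=\frac{(1-\gamma)\psi(\zeta(\lambda))+\gamma\psi(\zeta(u))-\psi\big((1-\gamma)\zeta(\lambda)+\gamma\zeta(u)\big)}{\gamma(1-\gamma)} .$$
As $\psi$ is smooth, $Q$ extends continuously to $[0,1]\times I^2$, with $Q_1(\lambda,u)=\mathrm{KL}(u,\lambda)$. For $\gamma\in(0,1]$, differentiation gives two facts.

- (a) $Q_\gamma(\lambda,u)$ increases strictly as $u$ moves away from $\lambda$.
- (b) Its derivative with respect to $\zeta(\lambda)$ is $(\lambda-M_\gamma(\lambda,u))/\gamma$.

Let $\bar Q(\lambda)=K^{-1}\sum_kQ_\gamma(\lambda,\theta_k)$ and $M_k=M_\gamma(\lambda,\theta_k)$. By (8), $c_{\rm bal}(\gamma,\Theta)=\gamma(1-\gamma)\min_I\bar Q$. Define
$$U=\frac1{2K}\sum_k\mathrm{KL}(x_k,M_k)+\bar Q(\lambda)-\min_I\bar Q,\qquad V_{ij}=Q_\gamma(\lambda,\theta_i)-Q_\gamma(\lambda,\theta_j).$$
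Both are continuous in $(x,\gamma,\lambda,\Theta)$, and $U\ge0$. For $w=\mathbf 1/K+\epsilon(e_i-e_j)$ with $0\le\epsilon\le1/(2K)$, identity (8) gives
$$(1-\gamma)D_w(x,\lambda\mathbf 1)+\gamma D_w(x,\Theta)-c_{\rm bal}(\gamma,\Theta)\ge\gamma(1-\gamma)(U+\epsilon V_{ij}). \tag{9}$$

**Step 2. A safe perturbation.** For an integer $r\ge1$, let $\mathcal X_r$ be the set of $x\in I^K$ whose coordinates are at least $1/r$ apart. Let $\bar x$ be the average of the coordinates. Call a pair $i\ne j$ *outward* for $x$ if $x_j$ lies in the closed interval between $\bar x$ and $x_i$. Such a pair exists because $K\ge3$.

The tuples $(x,i,j,\gamma,\lambda,\Theta)$ with $x\in\mathcal X_r$ and $(i,j)$ outward form a compact set. Suppose that $U=0$ at one of them. Then $x_k=M_k$ for all $k$. The $x_k$ are distinct, so $\gamma>0$. Moreover $\lambda$ minimizes $\bar Q$. Since $\bar x$ is interior to $I$, fact (b) forces $\lambda=\bar x$.

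The map $M_\gamma(\lambda,\cdot)$ is strictly increasing and fixes $\lambda$. So $\theta_j$ lies between $\lambda$ and $\theta_i$, and $\theta_j\ne\theta_i$. Fact (a) then gives $V_{ij}>0$.

By compactness, $U$ is bounded away from zero on the tuples where $V_{ij}\le0$. Hence there is $\epsilon_r\in(0,1/(2K)]$ for which $U+\epsilon_rV_{ij}$ is positive, and so bounded away from zero, on the whole compact set.

**Step 3. The target.** For $x\in\mathcal X_r$, pick an outward pair and set $\rho^r(x)=\mathbf 1/K+\epsilon_r(e_i-e_j)$. Elsewhere set $\rho^r(x)=\mathbf 1/K$. By (9), $c_{\rho^r}\ge c_{\rm bal}$ everywhere.

Fix $\gamma\in(0,1)$ and $\Theta$ with distinct coordinates. For $r$ large, the $M_k$ are at least $2/r$ apart, uniformly in $\lambda$. Then $U$ is bounded away from zero for $x\notin\mathcal X_r$. Together with Step 2 and (9), this gives $c_{\rho^r}(\gamma,\Theta)>c_{\rm bal}(\gamma,\Theta)$.

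Let $\rho=\sum_{r\geq1}2^{-r}\rho^r$. Then $c_\rho\ge\sum_r2^{-r}c_{\rho^r}\ge c_{\rm bal}$. The inequality is strict when $\gamma\in(0,1)$ and the means are distinct.

**Step 4. The exponents.** In both models $\mathrm{KL}$ is jointly convex. So $E_{\rm bal}(\Theta,\cdot)$ is convex, and equals (7) computed with $c_{\rm bal}$. Theorem 5.1(ii) applied to $\rho$ gives $B\ge E_{\rm bal}$.

For $c_{\rm bal}$, the expression maximized in (7) is $0$ at $\gamma=1$ and tends to $-\infty$ as $\gamma\to0$. If $E_{\rm bal}(\Theta,a)>0$, the maximum is therefore attained in $(0,1)$. Step 3 then gives the strict inequality. ∎

### B.3 Proof of Proposition 5.3

Fix $a>0$, $\lambda\in I$ and $i\ne j$. Let $x\to\lambda\mathbf 1$ through vectors with distinct coordinates whose extreme arms are $i$ and $j$. Then $\rho^T(x)\to(e_i+e_j)/2$ and $D_{\rho^T(x)}(x,\lambda\mathbf 1)\to0$. By Theorem 5.1(i),
$$B(\Theta,a)\le\tfrac12\big(\mathrm{KL}(\lambda,\theta_i)+\mathrm{KL}(\lambda,\theta_j)\big). \tag{10}$$
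On the other hand, by compactness,
$$\lim_{a\downarrow0}E_{\rm bal}(\Theta,a)=\min_{\lambda\in I}\frac1K\sum_k\mathrm{KL}(\lambda,\theta_k)>0. \tag{11}$$
If $\theta_i=\theta_j$, taking $\lambda=\theta_i$ in (10) gives $B=0$.

Otherwise the means are distinct. Take the minimizer $\lambda$ in (11). The function $\mathrm{KL}(\lambda,\cdot)$ takes each value at most twice, so the $K\ge3$ numbers $\mathrm{KL}(\lambda,\theta_k)$ are not all equal. The average of the two smallest is then strictly below (11). ∎

## C Technical Lemmas

**Lemma C.1.** *Under Condition A and any design, the variables $\varepsilon_t=\xi_t-\theta_{J_t}$ satisfy $\mathbb P\big(\sum_{t\le n}\varepsilon_t^2>\sigma^2(2n+4s)\big)\le e^{-s}$.*

*Proof.* Take $\sigma=1$, and let $g$ be an independent standard normal variable. Conditionally on the past,
$$\mathbb Ee^{\varepsilon_t^2/4}=\mathbb Ee^{g\varepsilon_t/\sqrt2}\le\mathbb Ee^{g^2/4}=\sqrt2 .$$
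Markov's inequality bounds the probability by $2^{n/2}e^{-n/2-s}\le e^{-s}$. ∎

**Lemma C.2.** *Let $\lambda$ and $\omega$ be as in Appendix A.3 and Theorem 4.1(iii). Let $x,\Theta^1,\dots,\Theta^\ell\in[\lambda-\Delta,\lambda+\Delta]^K$ and $s\ge0$ satisfy*
$$\frac1\ell\sum_i(\theta^i_k-x_k)^2\le\frac{\sigma^2s^2}n\quad\text{for every }k .$$
*Let $F$ be an event with $\mathbb P_{\Theta^i}(F)\le\epsilon\le1/4$ for all $i$. If $\omega s\le(z_\epsilon-5)^+$, then $\mathbb P_x(F)<1/2$ under any design.*

*Proof.* On $[\lambda-\Delta,\lambda+\Delta]$, the variance of a response lies between $\sigma^2/\omega$ and $\sigma^2$. So for means $y,u$ in this interval, $\log(f_y/f_u)$ has, under $f_y$, mean at most $\omega^2(y-u)^2/(2\sigma^2)$ and variance at most $\omega^2(y-u)^2/\sigma^2$.

Let $Y=\ell^{-1}\sum_i\log(d\mathbb P_x/d\mathbb P_{\Theta^i})$. Under $\mathbb P_x$, it is the sum of a drift that is at most $\omega^2s^2/2$ and a martingale with variance at most $\omega^2s^2$. By Jensen's inequality, $\epsilon\ge\mathbb E_x[\mathbf 1_Fe^{-Y}]$. Chebyshev's inequality then gives
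$$\mathbb P_x(F)\le\tfrac19+\epsilon\exp\big(\omega^2s^2/2+3\omega s\big).$$
If $s=0$, the last term is at most $1/4$. If $s>0$, then
$$\omega s+3\le z_\epsilon-2\le\sqrt{2\log(1/(4\epsilon))},$$
because $z_\epsilon\le\sqrt{2\log(1/\epsilon)}$. The last term is again at most $1/4$. In both cases $\mathbb P_x(F)\le13/36<1/2$. ∎
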